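\documentclass[aps,prd]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\title{Exact colour integration in the large-$N_c$ PNJL model\\ and the end point of the deconfinement line}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A PNJL model is solved in 't Hooft's limit without any ansatz for the eigenvalues of the Polyakov loop and without truncating the quark determinant. The loop is integrated over SU($N_c$), and the phase of the determinant is controlled by inequalities that follow from its character expansion. At fixed quark chemical potential $\mu$, the chiral transition in the confined phase is shown to be independent of the temperature, so that the crossover and the chiral end point previously obtained from a two-angle ansatz disappear. The quark distribution in the deconfined phase is found in closed form. The solution is then extended to $\mu\sim\sqrt{N_c}$, where the Fermi surface modifies the gauge sector at leading order. The eigenvalue density is then always gapped, which removes the third-order line of models with a determinant linearized in the Polyakov loop. For a gauge interaction with a quadratic term and a quartic term below an explicit threshold, the first-order deconfinement line is proved to end at a single critical point, whose coordinates are given by elementary functions.
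\end{abstract}

\maketitle

\section{Introduction}

The response of confinement and chiral symmetry breaking to a temperature $T$ and to a quark chemical potential $\mu$ is a central problem of QCD. It becomes simpler in 't Hooft's limit, where the number of colours $N_c$ goes to infinity at a fixed number of flavours $N_f$. Quark loops are then suppressed, and dense matter stays confined up to the deconfinement temperature $T_d$ of the pure gauge theory. This quarkyonic regime is expected to last until $\mu\sim\sqrt{N_c}$, where screening by quarks becomes important~\cite{MP}; see~\cite{recent} for recent accounts. We study both ranges of $\mu$ in the Polyakov--Nambu--Jona-Lasinio (PNJL) model~\cite{fuku,ratti}.

The Polyakov loop $L$ is the SU($N_c$) holonomy around the thermal circle. Its eigenvalues are denoted $\e^{i\theta_j}$ and its normalized traces
\begin{equation}
\phi_n=\frac{1}{N_c}\Tr\, L^n,\qquad \phi\equiv\phi_1 .
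\end{equation}
Confinement corresponds to an unbroken Z$_{N_c}$ centre symmetry, which at large $N_c$ requires all the $\phi_n$ to vanish. Quarks of mass $M=m_q-\sigma$ and energy $E_p=\sqrt{p^2+M^2}$, where $\sigma$ is proportional to the chiral condensate, contribute the potential~\cite{fuku}
\begin{align}
V_q&=N_cN_f\,\omega_0(\sigma)-2N_fT\int\frac{d^3p}{(2\pi)^3}\ln\left[\det\left(1+L\,\e^{-(E_p-\mu)/T}\right)\det\left(1+L^\dagger\e^{-(E_p+\mu)/T}\right)\right],\label{Vq}\\
\omega_0(\sigma)&=\frac{\sigma^2}{2g}-\frac{1}{\pi^2}\int_0^\Lambda dp\,p^2E_p .
\end{align}
Here $g$ is the rescaled NJL coupling and $\Lambda$ the cutoff of the vacuum term. The potential (\ref{Vq}) depends on all the $\phi_n$ and is complex at real $\mu$.

Large-$N_c$ studies of such models have dealt with these two difficulties by approximations. McLerran, Redlich and Sasaki~\cite{MRS} kept the term linear in $L$. They found a vertical chiral line below $T_d$ and, at finite $N_c$, an end point of the deconfinement line. Buisseret and Lacroix~\cite{BL} built a Z$_{N_c}$-symmetric gauge potential and placed the eigenvalues at two angles $\pm\theta$. Their chiral line is curved, and consists of a crossover and a first-order part separated by a critical end point. Kov\'acs, Kov\'acs and Giacosa~\cite{KKG} assumed equally spaced eigenvalues on an arc and followed the end points of a quark-meson model numerically as $N_c$ grows.

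The eigenvalues can be left free in matrix models. Nishimura, Pisarski and Skokov~\cite{NPS} did so with a field linear in $L$, and found first-order transitions continued by transitions of Gross--Witten--Wadia (GWW) type~\cite{GWW}. Complex saddle points at real $\mu$ and $N_f\propto N_c$ have been obtained for a linearized determinant~\cite{HM,BCV}, for one quark level at a time on a small sphere~\cite{HHM}, and recently for the exact static determinant~\cite{Vol}. These solutions do not describe the thermally excited Fermi surface of propagating quarks, which is the source of screening at $\mu\sim\sqrt{N_c}$.

In the present work the full determinant in (\ref{Vq}), including its phase, is integrated over SU($N_c$), and the large-$N_c$ limit is derived for all $\mu=O(\sqrt{N_c})$. The gauge sector and the eigenvalue density are presented in Sec.~\ref{gauge}. The colour integral with quarks is computed in Sec.~\ref{pnjl}, with the results (\ref{resA}) and (\ref{resB}). The phase diagram is established in Sec.~\ref{diagram}. At fixed $\mu$ it decides between Refs.~\cite{MRS} and~\cite{BL} in favour of the former. At $\mu\sim\sqrt{N_c}$ it contains the critical point (\ref{cep}), which to our knowledge is new. Concluding comments are given in Sec.~\ref{conclu}.

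\section{Pure gauge sector}\label{gauge}

\subsection{Z$_{N_c}$-symmetric potential and group integral}

As in~\cite{groupint}, one matrix $L$ is attached to each spatial cell of volume $v$ and is integrated with the normalized Haar measure. The other cells act through a mean field $\alpha\geq0$, whose phase selects the centre sector favoured by quarks. The gauge potential is
\begin{equation}\label{Vg}
{\cal V}_g=\frac{T}{v}\left[N_c^2\,U(\alpha,T)-\ln z_g(\alpha)\right],\qquad z_g(\alpha)=\int dL\;\e^{N_c\alpha\Tr(L+L^\dagger)},
\end{equation}
and it has to be minimized over $\alpha$. We take $\alpha$ in a compact interval starting at $0$, on which $U$ is continuous. At large $N_c$, $N_c^{-2}\ln z_g$ tends to a function $F(\alpha,0)$, and the traced loop is~\cite{GWW}
\begin{equation}
\phi=\alpha\quad(\alpha\leq1/2),\qquad \phi=1-\frac{1}{4\alpha}\quad(\alpha\geq1/2).
\end{equation}
This relation is one-to-one. Any given potential $V_g(\phi)$ is therefore reproduced by choosing $U=F(\alpha,0)+vV_g/(N_c^2T)$. This includes the large-$N_c$ potential of~\cite{BL}, namely $V_g\propto N_c^2\phi^2(1-4\phi^2)$ on $0\leq\phi\leq l(T)$, whose minimum jumps from $0$ to $l(T_d)=1/2$ at $T_d$.

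The results of Sec.~\ref{pnjl} hold for every $U$. To locate the end of the deconfinement line a definite interaction is needed. We will use the Weiss mean field of the centre-symmetric weight $\exp[N_c^2W(|\phi|)]$ per cell, that is
\begin{equation}\label{W}
U=\max_{0\leq\phi\leq1}\left[2\alpha\phi-W(\phi)\right],\qquad W(\phi)=J\phi^2+K\phi^4,\qquad 0\leq\alpha\leq J+2K,
\end{equation}
with $J,K\geq0$. The case $K=0$ is the strong-coupling form used in~\cite{fuku}, and the quartic term is the standard way of producing a barrier between the two phases~\cite{ab,NPS}. The coupling $K$ is constant, while $J(T)$ increases continuously from $J(0)=0$ to values above $1$.

\subsection{Eigenvalue density}

We rely on the large-deviation theorem of Hiai and Petz~\cite{HP}. If $f$ is real and continuous on the circle, then
\begin{equation}\label{LD}
\lim_{N_c\to\infty}\frac{1}{N_c^2}\ln\int dL\;\e^{N_c\sum_jf(\theta_j)}=\max_\rho\left[\int\! f\rho+\iint\rho(\theta)\rho(\theta')\ln\left|2\sin\frac{\theta-\theta'}{2}\right|\right],
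\end{equation}
where $\rho$ runs over probability measures. The maximizer is unique. Under the weight in (\ref{LD}), the eigenvalue distribution lies outside any given weak neighbourhood of it with probability at most $\e^{-cN_c^2}$. The theorem is stated for U($N_c$). It carries over to SU($N_c$) because a Haar-distributed unitary matrix is a Haar-distributed special unitary one times a phase of angle less than $2\pi/N_c$, which changes the exponent by $o(N_c^2)$. For the same reason $f$ may be replaced by a uniformly convergent sequence.

We need the case
\begin{equation}\label{f}
f(\theta)=2\alpha\cos\theta+h\left(\frac{\pi^2}{3}-\theta^2\right),\qquad |\theta|\leq\pi,\quad \alpha,h\geq0,
\end{equation}
for which the limit (\ref{LD}) is denoted $F(\alpha,h)$. The term in $h$ will be generated by the Fermi surface. For $h=0$ and $\alpha\leq1/2$ one has $\rho=(1+2\alpha\cos\theta)/2\pi$ and $F=\alpha^2$. In all other cases, define
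\begin{equation}\label{m}
m(w)=2\alpha w-2h\ln(1-w),\qquad m(u)=1,\qquad t=-\ln(1-u).
\end{equation}
The solution is then
\begin{align}
\rho(\theta)&=\frac{2\alpha}{\pi}\cos\frac\theta2\,\sqrt{u-\sin^2\frac\theta2}+\frac{2h}{\pi}\arccosh\frac{\cos(\theta/2)}{\sqrt{1-u}},\qquad \sin^2\frac\theta2\leq u,\label{rho}\\
F(\alpha,h)&=2\alpha+\frac{\pi^2h}{3}+\int_0^u[1-m(w)]\,\ln w\;dm(w),\label{F}\\
\phi&=\tfrac12\partial_\alpha F=\alpha u(2-u)+2hu .\label{phi}
\end{align}
The first term of (\ref{rho}) has the GWW form, and the second is known from the unitary Chern--Simons matrix model~\cite{CS}.

To prove these formulas we write $\rho$ as a superposition of equilibrium measures of arcs, following the method of~\cite{BR}. Put $s=\sin(\theta/2)$ and
\begin{equation}
\eta_w(\theta)=\frac{\cos(\theta/2)}{2\pi\sqrt{w-s^2}}\quad(s^2<w),\qquad \rho=\int_0^u\eta_w\,dm(w).
\end{equation}
The last integral is elementary and gives (\ref{rho}). Under $\eta_w$ the variable $s$ has the arcsine law on $[-\sqrt w,\sqrt w]$. The standard integrals of this law give $\int\eta_w\cos\theta=1-w$, hence (\ref{phi}), as well as
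\begin{align}
\int d\theta'\,\eta_w(\theta')\ln\left|2\sin\frac{\theta-\theta'}{2}\right|&=\frac12\ln w+b_w(\theta),\label{pot1}\\
\int d\theta\,\eta_w(\theta)\ln\left|1+\e^{i\theta-\varepsilon/T}\right|&=-\frac{\varepsilon}{2T}+\ln\left[\cosh\frac{\varepsilon}{2T}+\sqrt{\cosh^2\frac{\varepsilon}{2T}-w}\right].\label{pot2}
\end{align}
Here $b_w=\arccosh(|s|/\sqrt w)$ for $s^2>w$, and $b_w=0$ otherwise. Moreover,
\begin{equation}\label{key}
f(0)-f(\theta)=4\alpha s^2+h\theta^2=2\int_0^{s^2}b_w(\theta)\,dm(w),
\end{equation}
since both sides vanish at $s=0$ and have the derivative $8\alpha s+4h\theta/\cos(\theta/2)$ with respect to $s$. By (\ref{pot1}) and (\ref{key}), the function $f(\theta)+2\int\rho(\theta')\ln|2\sin\frac{\theta-\theta'}{2}|$ is constant for $s^2\leq u$, and is lower by $2\int_u^{s^2}b_w\,dm$ for $s^2>u$. These conditions characterize the maximizer of the concave functional (\ref{LD})~\cite{ST}.

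The symmetry of the logarithmic kernel and (\ref{pot1}) give $\int\eta_{w'}b_w=\frac12\ln(w'/w)$ for $w<w'$. Therefore $\int f\rho=f(0)-\iint_{w<w'}\ln(w'/w)\,dm\,dm'$, while the double integral in (\ref{LD}) equals $\iint_{w<w'}\ln w'\,dm\,dm'$. Their sum is (\ref{F}).

Differentiating (\ref{m}) and (\ref{phi}) yields
\begin{equation}\label{diff}
m'(u)\,du=-2u\,d\alpha-2t\,dh,\qquad d\phi=u^2\,d\alpha+2\left[u-(1-u)t\right]dh,
\end{equation}
where the last bracket is positive. For $h>0$, $m(w)$ diverges as $w\to1$, so that $u<1$. The density is thus gapped for every $\alpha\geq0$, and $F$ is real analytic. The GWW singularity at $\alpha=1/2$ exists only at $h=0$.

\section{PNJL model}\label{pnjl}

\subsection{Grand potential and positivity}

The quark momenta in a cubic cell are $\vec p=2\pi v^{-1/3}(\vec n+\vec k)$, with $\vec n\in\mathbb Z^3$. The free energy is averaged over the twist $\vec k\in[0,1]^3$ of the boundary conditions~\cite{twist}. The model is thus defined by
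\begin{align}
{\cal V}(\alpha,\sigma)&=N_c^2\frac Tv\,U+N_cN_f\,\omega_0(\sigma)-\frac Tv\int d^3k\,\ln z_k,\label{V}\\
z_k&=\int dL\;\e^{N_c\alpha\Tr(L+L^\dagger)}\prod_{\vec p}\left[\det\left(1+L\,\e^{-(E_p-\mu)/T}\right)\det\left(1+L^\dagger\e^{-(E_p+\mu)/T}\right)\right]^{2N_f},\label{z}
\end{align}
and ${\cal V}$ is minimized over $\alpha$ and $\sigma$. If $L$ is frozen to a given matrix, the twist average turns the sum over $\vec p$ into an integral and the quark part is exactly (\ref{Vq}). A single mean field multiplies $\Tr L$ and $\Tr L^\dagger$, just as $\phi$ and $\phi^*$ are identified in~\cite{MRS,BL,KKG}. This restriction is lifted for the dense regime at the end of the section.

Since $\det L=1$, one has $\det(1+xL)=x^{N_c}\det(1+x^{-1}L^\dagger)$. Applying this identity to the modes below the Fermi level, as in~\cite{MRS}, gives
\begin{align}
\ln z_k&=\frac{2N_cN_f}{T}\sum_{E_p<\mu}(\mu-E_p)+\ln Z(x,y),\label{sea}\\
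Z(x,y)&=\int dL\;\e^{N_c\alpha\Tr(L+L^\dagger)}\prod_a\det(1+x_aL)\prod_b\det(1+y_bL^\dagger).
\end{align}
The list $x$ contains the Boltzmann weights of the quarks above the Fermi level, and the list $y$ those of the holes and antiquarks. All weights lie in $(0,1]$ and are summable.

The integrand is complex. However, $\det(1+xL)$ is the generating function of the antisymmetric characters, and the Haar integral of a product of characters counts singlets. Hence \emph{$Z$ is a power series with non-negative coefficients in $\alpha$ and in all the weights}. The same property underlies flux representations of Polyakov-loop models~\cite{flux}. It implies that $Z$ is positive and increases with each weight. Applied to (\ref{z}), it shows that $z_k\geq z_g$ and that $z_k$ decreases with $|M|$.

Weights close to 1 produce logarithmic singularities at $\theta=\pi$, which we cut off as follows. Fix $r<1$, let $x^r$ and $y^r$ be the lists in which each weight larger than $r$ is replaced by $r$, and let $n_r$ be the number of replaced weights. The function $|1+x\e^{i\theta}|^2/x=x+x^{-1}+2\cos\theta$ decreases on $(0,1]$, so $|1+x\e^{i\theta}|\leq r^{-1/2}|1+r\e^{i\theta}|$ for $r\leq x\leq1$. Therefore
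\begin{equation}\label{cut}
Z(x^r,y^r)\leq Z(x,y)\leq r^{-N_cn_r/2}\,Z_{\rm abs}(x^r,y^r),
\end{equation}
where $Z_{\rm abs}$ is the integral of the modulus of the integrand.

\subsection{Fixed chemical potential}

At fixed $T>0$ and $\mu\geq0$, and uniformly for bounded $\alpha$ and $\sigma$, the potential is
\begin{align}
{\cal V}&={\cal V}_g(\alpha)+N_cN_f\,\omega_q(\alpha,\sigma)+o(N_c),\label{resA}\\
\omega_q&=\omega_0-\frac{T}{\pi^2}\int_0^\infty dp\,p^2\int d\theta\,\rho_\alpha(\theta)\left\{\ln\left|1+\e^{i\theta-(E_p-\mu)/T}\right|+(\mu\to-\mu)\right\},\label{wq}
\end{align}
where $\rho_\alpha$ is the density at $h=0$. The phase of the determinant has dropped out. This is expected from large-$N_c$ counting~\cite{quench}, but a proof must exclude exponentially strong cancellations in (\ref{z}).

For $|\zeta|<1/r$, introduce the holomorphic functions
\begin{equation}
Y(\zeta)=\frac{Z(\zeta x^r,\zeta y^r)}{z_g},\qquad 
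\Phi(\zeta)=\int d\theta\,\rho_\alpha\left[\sum_a\ln(1+\zeta x^r_a\e^{i\theta})+\sum_b\ln(1+\zeta y^r_b\e^{-i\theta})\right].
\end{equation}
For $|\zeta|=1$ and bounded parameters, the functions of $\theta$ in square brackets form a bounded equicontinuous family. They enter the exponent at order $N_c$, whereas deviations from $\rho_\alpha$ cost order $N_c^2$. Consequently,
\begin{equation}\label{abs}
|Y(\zeta)|\leq\frac{Z_{\rm abs}(\zeta x^r,\zeta y^r)}{z_g}=\exp\left[N_c\,{\rm Re}\,\Phi(\zeta)+o(N_c)\right]
\end{equation}
uniformly on the unit circle. The function $d(\zeta)=N_c^{-1}\ln|Y|-{\rm Re}\,\Phi$ is thus at most $o(1)$ there. By Jensen's formula, its mean over the circle is at least $d(0)=0$. The mean of $|d|$ therefore tends to zero, and there are points $\zeta_{N_c}\to1$ on the circle with $d(\zeta_{N_c})\to0$.

Since $Y$ has non-negative Taylor coefficients, $Y(1)\geq|Y(\zeta_{N_c})|$. Together with (\ref{abs}), this shows that $Z(x^r,y^r)$ and $Z_{\rm abs}(x^r,y^r)$ both equal $z_g\exp[N_c\Phi(1)+o(N_c)]$. Note that $\Phi(1)$ is real because $\rho_\alpha$ is even.

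We now let $r\to1$ in (\ref{cut}). The number $n_r$ stays bounded, and $\Phi(1)$ converges uniformly because $\rho_\alpha$ is bounded. Restoring the first term of (\ref{sea}) and averaging over $\vec k$ gives (\ref{resA}) and (\ref{wq}).

\subsection{Chemical potential of order $\sqrt{N_c}$}

Let now $\mu$ depend on $N_c$ in such a way that
\begin{equation}\label{h}
\frac{N_f\,v\,T\mu^2}{2\pi^2N_c}\longrightarrow h\geq0 .
\end{equation}
Then, uniformly for bounded $\alpha$ and $\sigma$,
\begin{equation}\label{resB}
{\cal V}=-\frac{N_cN_f\,\mu^4}{12\pi^2}+N_c^2\,\frac Tv\left[U(\alpha,T)-F(\alpha,h)+\frac{hM^2}{2T^2}\right]+o(N_c^2).
\end{equation}
The case $h=0$ covers the whole range $\mu\ll\sqrt{N_c}$.

The twist average of the first term in (\ref{sea}) gives the pressure of a cold Fermi sea, $N_cN_f[\mu^4/12\pi^2-\mu^2M^2/4\pi^2+O(\ln(2+\mu))]$. This accounts for the terms in $\mu^4$ and $M^2$. It remains to show that $N_c^{-2}\ln Z(x,y)\to F(\alpha,h)$ uniformly in $\vec k$.

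Sort both lists in decreasing order, and put $x_a^+=\max(x_a,y_a)$ and $x_a^-=\min(x_a,y_a)$. Monotonicity gives
\begin{equation}\label{sandwich}
Z(x^-,x^-)\leq Z(x,y)\leq Z(x^+,x^+).
\end{equation}
The two bounds have \emph{non-negative integrands}, since each quark is now paired with a hole of equal weight. We show that they have the same limit.

A ball of radius $R$ contains $4\pi R^3/3+O(1+R^{3/2})$ points of $\mathbb Z^3+\vec k$, uniformly in $\vec k$~\cite{Hlawka}. Expanding around the Fermi momentum, the number of weights larger than $\e^{-\varepsilon/T}$ in either of the lists $x$ and $y$ is thus
\begin{equation}\label{count}
\nu(\varepsilon)=\frac{N_fv\mu^2}{\pi^2}\,\varepsilon+O\!\left(1+\mu^{3/2}+\mu\varepsilon^2+\varepsilon^3\right).
\end{equation}
Antiquarks and the bottom of the Fermi sea matter only for $\varepsilon\geq\mu-|M|$, where they are covered by the error term. The counting functions of $x^\pm$ are the maximum and the minimum of those of $x$ and $y$, so they also obey (\ref{count}).

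The $\varepsilon$-derivative of $\ln|1+\min(r,\e^{-\varepsilon/T})\e^{i\theta}|^2$ is bounded by $C_r\e^{-\varepsilon/T}$. Summing by parts and using $\mu^{3/2}=o(N_c)$, we get, uniformly in $\theta$,
\begin{equation}
\frac1{N_c}\sum_a\ln\left|1+(x^\pm)^r_a\,\e^{i\theta}\right|^2\longrightarrow\frac{2h}{T}\int_0^\infty d\varepsilon\,\ln\left|1+\min(r,\e^{-\varepsilon/T})\,\e^{i\theta}\right|^2 .
\end{equation}
The theorem (\ref{LD}) therefore applies to the truncated lists. When $r\to1$, the right-hand side converges uniformly to
\begin{equation}\label{series}
4h\sum_{n\geq1}\frac{(-1)^{n+1}}{n^2}\cos n\theta=h\left(\frac{\pi^2}{3}-\theta^2\right),
\end{equation}
which is the term introduced in (\ref{f}). The prefactor in (\ref{cut}) is $\exp[2hN_c^2\ln^2r+o(N_c^2)]$ and does not contribute as $r\to1$. Both bounds in (\ref{sandwich}) thus give $F(\alpha,h)$, and (\ref{resB}) is proved. As a check, $F\simeq\pi^2h/3$ at large $h$, which reproduces the term $N_cN_f\mu^2T^2/6$ in the pressure of free quarks.

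The result is unchanged if $\Tr L$ and $\Tr L^\dagger$ are given independent fields $\alpha\e^{\xi}$ and $\alpha\e^{-\xi}$. The function $U$ depends only on their product, so $\xi$ is fixed by the stationarity of $\int d^3k\ln z_k$. This function is convex in $\xi$ by positivity, and its stationary value is its minimum. The minimum is at most the value at $\xi=0$. It is at least the minimum of the lower bound in (\ref{sandwich}), which is even and convex in $\xi$ and hence is smallest at $\xi=0$. The same limit $F(\alpha,h)$ follows.

\section{Phase diagram at large $N_c$}\label{diagram}

\subsection{Chiral symmetry restoration}

We first keep $\mu$ fixed. We assume that the limit of ${\cal V}_g/N_c^2$ has a unique minimum $\alpha_0(T)$ for $T\neq T_d$, with $\alpha_0=0$ below $T_d$ and $\alpha_0\geq1/2$ above. This holds for the potential of~\cite{BL} and for the models (\ref{W}) discussed below. The minimizing $\sigma$ stays bounded, because $\omega_0$ grows at infinity and $z_k$ decreases with $|M|$. By (\ref{resA}), $\alpha\to\alpha_0$, and $\sigma$ minimizes $\omega_q(\alpha_0,\sigma)$ in the limit.

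Below $T_d$ the density is uniform. The mean of $\ln|1+x\e^{i\theta}|$ over the circle is $\max(0,\ln x)$, so that
\begin{equation}\label{conf}
\omega_q=\omega_0(\sigma)-\frac1{\pi^2}\int_0^\infty dp\,p^2\,(\mu-E_p)\,\Theta(\mu-E_p)\qquad(T<T_d).
\end{equation}
This is the NJL potential at zero temperature. Neither the position nor the order of the chiral transition depends on $T$ in the confined phase, whatever the NJL parameters, as was argued in~\cite{MRS}.

The origin of the curved line of~\cite{BL} is now easily identified. At $\phi=0$ the two-angle ansatz has eigenvalues $\pm i$. It gives $\phi_2=-1$, which breaks the centre symmetry, and it replaces the step in (\ref{conf}) by $\frac T2\ln[1+\e^{-2(E_p-\mu)/T}]$ and the corresponding antiquark term. The resulting potential is that of the ordinary NJL model at temperature $T/2$, and it inherits the crossover and the end point of that model.

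The parameters of~\cite{BL} are
\begin{equation}\label{par}
m_q=5.5~{\rm MeV},\qquad g=60.48~{\rm GeV}^{-2},\qquad\Lambda=651~{\rm MeV},\qquad T_d=270~{\rm MeV},
\end{equation}
for which a first-order transition at $\mu=343$~MeV is reported there at $T=0$. By (\ref{conf}), this transition extends vertically up to $T_d$. The triple point moves from $(\mu,T)=(212,270)$~MeV to $(343,270)$~MeV, and the end point at $(335,63)$~MeV is absent.

Above $T_d$, the quark distribution $n(\varepsilon)=-T\partial_\varepsilon\int\rho_{\alpha_0}\ln|1+\e^{i\theta-\varepsilon/T}|$ follows by averaging (\ref{pot2}) uniformly over $0<w<u$:
\begin{equation}\label{n}
n(\varepsilon)=\frac12-\frac{\tau}{1+\sqrt{1-u+u\tau^2}},\qquad\tau=\tanh\frac{\varepsilon}{2T},\qquad u=2(1-\phi).
\end{equation}
It is the Fermi--Dirac distribution at $\phi=1$, and it equals $\frac12\e^{-\varepsilon/T}$ for $\varepsilon\geq0$ at $\phi=1/2$. Since $n$ decreases with $u$ for $\varepsilon\geq0$, one always has $2n(\varepsilon)\geq\e^{-\varepsilon/T}$ there.

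This is enough to prove that, in the chiral limit $m_q=0$ and with the other parameters (\ref{par}), chiral symmetry is restored in the whole deconfined phase. Indeed,
\begin{equation}\label{gap}
\frac{\pi^2}{M}\frac{\partial\omega_q}{\partial M}=\frac{\pi^2}{g}-\int_0^\Lambda dp\,\frac{p^2}{E_p}+\int_0^\infty dp\,\frac{p^2}{E_p}\left[n(E_p-\mu)+n(E_p+\mu)\right].
\end{equation}
The function $n$ decreases from 1 to 0 and obeys $n(\varepsilon)+n(-\varepsilon)=1$. It is thus the probability that a symmetric random variable $X$ exceeds $\varepsilon$. The last integral in (\ref{gap}) is the mean of $\psi(\mu+X)$, where $\psi(y)=\int_{|M|}^{\max(|M|,|y|)}\sqrt{E^2-M^2}\,dE$. Since $\psi$ is even and convex, this mean is smallest at $\mu=0$. Using $2n(E_p)\geq\e^{-E_p/T}$ and the decrease of $(1-\e^{-E/T})/E$ with $E$, we find that (\ref{gap}) is at least
\begin{equation}
\frac{\pi^2}{g}-\int_0^\Lambda dp\,p\left(1-\e^{-p/T}\right)=\frac{\pi^2}{g}-\frac{\Lambda^2}{2}+T^2\left[1-\left(1+\frac\Lambda T\right)\e^{-\Lambda/T}\right].
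\end{equation}
This bound increases with $T$. At $T_d$ it equals $(0.1632-0.2119+0.0506)$~GeV$^2>0$. Hence $M=0$ is the only minimum for all $T>T_d$ and all $\mu$.

\subsection{End point of the deconfinement line}

We turn to $h>0$. Equation (\ref{resB}) and the decrease of $z_k$ with $|M|$ force $M\to0$, so that only $U-F$ remains to be minimized. For the interaction (\ref{W}) the outcome is expressed through a parameter $\lambda>1$. Define
\begin{equation}\label{aux}
u=\frac{4\lambda^2}{4\lambda^2+3},\qquad\kappa=\frac{1}{2(\lambda-1)}-\frac{3}{4\lambda^2},\qquad A=\frac{1}{1+\kappa\ln(1+4\lambda^2/3)},
\end{equation}
and
\begin{equation}\label{cep}
\phi_c=\frac{\lambda Au}{2(\lambda-1)},\qquad h_c=\frac{\kappa A}{2},\qquad J_c=\frac{1}{u^2}\left(1-\frac{3}{2\lambda}\right),\qquad K=\frac{1}{4\lambda u^2\phi_c^2}.
\end{equation}
The last equation has exactly one solution $\lambda>3/2$ whenever
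\begin{equation}
0<K<K_*=\frac{512}{2187}\left(1+\frac43\ln2\right)^2\simeq0.867 .
\end{equation}
For such a $K$, the phase diagram in the region $h>0$, $J\geq0$ is the following:
\begin{itemize}
\item For $h<h_c$ there is exactly one transition, at $J=J_d(h)$, and it is of first order. The function $J_d$ decreases strictly from its pure gauge value at $h=0$ to $J_c>0$ at $h=h_c$.
\item The line ends at the critical point $(h_c,J_c)$, where $\phi=\phi_c$ and the exponents are those of an ordinary mean-field end point.
\item Everywhere else the minimum of $U-F$ is real analytic in $h$ and $J$. In particular, there is no third-order line.
\end{itemize}
For $K=0$ there is no transition at any $h>0$, and for $K\geq K_*$ there is no critical point with $J>0$. The proof has four steps.

As a first step we change variable from $\alpha$ to $\phi$. By (\ref{diff}), $\phi$ increases with $\alpha$ from a value $\phi_0(h)>0$ at $\alpha=0$ towards 1. Let $\alpha(\phi)$ be the inverse function and $I_h(\phi)=2\alpha\phi-F$ the Legendre transform. Writing $F=\max_\phi(2\alpha\phi-I_h)$ and minimizing over $\alpha$ first gives
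\begin{equation}
\min_\alpha\,(U-F)=\min_{\phi\geq\phi_0}{\cal U}(\phi),\qquad{\cal U}=I_h-J\phi^2-K\phi^4 .
\end{equation}
With primes denoting $\phi$-derivatives at fixed $h$, one has $I_h'=2\alpha$ and
\begin{equation}\label{RG}
{\cal U}'=2\phi\,(R-J),\qquad R=\frac\alpha\phi-2K\phi^2,\qquad R'=\phi\,(G-4K),\qquad G=\frac{\phi\alpha'-\alpha}{\phi^3}.
\end{equation}
Put $A=2\alpha u=1-2ht$ and $P=A(1-u)+2hu$. Equations (\ref{phi}) and (\ref{diff}) become
\begin{equation}\label{APD}
\phi=P+\frac{Au}{2},\qquad\alpha'=\frac1{u^2},\qquad G=\frac{P}{u^2\phi^3},\qquad D\equiv-\frac{d\phi}{du}=\frac{P}{2(1-u)}=\frac A2+\frac{hu}{1-u}.
\end{equation}
Thus $G>0$, which settles the case $K=0$. Also, $G$ and $R$ diverge as $\phi\to1$.

As a second step we show that $G$ has at most one stationary point, which is a nondegenerate minimum. One has $\phi^4G'=Q\equiv\phi^2\alpha''-3(\phi\alpha'-\alpha)$ and $Q'=\phi^3(\alpha''/\phi)'$. Since $\alpha''=2/(u^3D)$ and $u$ decreases with $\phi$, it suffices to prove that $u^3D\phi$ increases with $u$. From (\ref{APD}) we get $dD/du=hu/(1-u)^2$, $\phi\geq A/2$ and $\phi\geq(1-u)D$. Therefore
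\begin{equation}
\frac D\phi=\frac{A}{2\phi}+\frac{hu}{(1-u)\phi}\leq1+\frac1D\frac{dD}{du},\qquad
\frac{d\ln(u^3D\phi)}{du}=\frac3u+\frac1D\frac{dD}{du}-\frac D\phi\geq\frac3u-1>0,
\end{equation}
so that $Q'>0$ as required.

As a third step we vary $h$ at fixed $\phi$. Equations (\ref{diff}) give
\begin{equation}\label{dh}
\partial_h\alpha=-\frac{2[u-(1-u)t]}{u^2}<0,\qquad m'(u)\,\partial_hu=\frac2u\left[2u-(2-u)t\right]<0,
\end{equation}
where the second inequality follows from $t=2\,{\rm artanh}[u/(2-u)]$. Hence $G=(\phi/u^2-\alpha)/\phi^3$ increases strictly with $h$. The interval $[\phi_0(h),1)$ shrinks, so $\gamma(h)=\min_\phi G$ increases strictly as well.

A critical point requires $R=J$, $G=4K$ and $Q=0$. By (\ref{APD}), the last condition reads $4(1-u)\phi^2=3uP^2$. Setting $\lambda=\phi/P$, which exceeds 1 when $\alpha>0$, gives the expression of $u$ in (\ref{aux}). The relation $\phi=P+Au/2$ then gives $P=Au/[2(\lambda-1)]$. The definition of $P$ yields $2h=\kappa A$, and $A=1-2ht$ fixes $A$. The conditions $G=4K$ and $R=J$ give the last two equations of (\ref{cep}). Conversely, $\kappa>0$ for every $\lambda>1$, so each $\lambda$ gives an admissible point.

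By the second step, different values of $\lambda$ cannot share the same $h_c$. The function $K(\lambda)=\gamma(h_c)/4$ is therefore injective. It is continuous and tends to zero as $\lambda\to\infty$, so it decreases. Since $J_c>0$ exactly when $\lambda>3/2$, and $K(3/2)=K_*$, the statements about the range of $K$ follow.

As a last step we identify the global minimum for $0<K<K_*$. For $h>h_c$ one has $R'>0$, so the minimum is unique, nondegenerate and analytic. For $h=h_c$ the same holds except at $\phi_c$, where $R-J_c\propto(\phi-\phi_c)^3$.

For $h<h_c$, $R$ decreases on a single interval $(\phi_-,\phi_+)$. The value $R(\phi_+)$ has the $h$-derivative $\partial_h\alpha/\phi_+<0$ and tends to $J_c$ as $h\to h_c$. Thus $R(\phi_+)>J_c>0$, whereas $R(\phi_0)<0$. It follows that $R$ rises, falls and rises again, and that ${\cal U}$ has two local minima $\phi_1<\phi_2$ for $R(\phi_+)<J<R(\phi_-)$. The difference ${\cal U}(\phi_2)-{\cal U}(\phi_1)$ has the $J$-derivative $\phi_1^2-\phi_2^2<0$ and changes sign across this range. It vanishes at a single value $J_d(h)$, which obeys the Clausius--Clapeyron relation
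\begin{equation}
\frac{dJ_d}{dh}=\frac{2}{\phi_2^2-\phi_1^2}\int_{\phi_1}^{\phi_2}d\phi\;\partial_h\alpha<0 .
\end{equation}
For $J\neq J_d$ the global minimum is unique and nondegenerate. As $h\to h_c$ the interval $(\phi_-,\phi_+)$ shrinks to $\phi_c$, and $J_d\to J_c$. As $h\to0$ the interval grows, so the two minima stay distinct and $J_d$ tends to a transition point of the pure gauge theory. At $h=0$, $G$ vanishes for $\phi\leq1/2$ and is the increasing function $(2\phi-1)/[4\phi^3(1-\phi)^2]$ above. That transition is therefore unique and takes $\phi$ from $0$ to a value above $1/2$. This completes the proof.

In the $(\mu,T)$-plane, the deconfinement temperature decreases strictly with $\mu/\sqrt{N_c}$, and the line stops at
\begin{equation}
J(T_c)=J_c,\qquad\mu_c=\pi\sqrt{\frac{2h_c\,N_c}{N_f\,v\,T_c}} .
\end{equation}
For $0<T<T_c$, quarkyonic matter can be compressed into deconfined quark matter without any singularity in the potential at order $N_c^2$.

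These results can be compared with the approximation linear in $L$, which keeps only the term $n=1$ of (\ref{series}). The potential is then $I_0-J\phi^2-K\phi^4-4h\phi$, which belongs to the class studied in~\cite{NPS}. It has a third-order line $4h=1-J-K/2$, on which $\phi=1/2$. For $K<2/3$ this line joins the first-order one at $J=1-3K/2$ and $h=K/4$. The exact solution has no such line, and its end point lies at a markedly smaller $h$, as shown in Table~\ref{tab}. The higher windings of the determinant therefore change the phase diagram at leading order in $N_c$.

\begin{table}[ht]
\caption{Critical end point obtained by substitution in (\ref{cep}). The last two columns give the end of the first-order line when the determinant is linearized in $L$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$\lambda$ & $K$ & $\phi_c$ & $J_c$ & $h_c$ & $J$ (linearized) & $h$ (linearized)\\
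\hline
6 & 0.215 & 0.449 & 0.782 & 0.030 & 0.677 & 0.054\\
3 & 0.416 & 0.485 & 0.587 & 0.058 & 0.376 & 0.104\\
2 & 0.618 & 0.534 & 0.353 & 0.099 & 0.073 & 0.155\\
3/2 & 0.867 & 0.585 & 0 & 0.173 & -- & --\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Conclusions}\label{conclu}

The colour integral of the PNJL model has been evaluated in 't Hooft's limit for all chemical potentials up to order $\sqrt{N_c}$, with all the eigenvalues of the Polyakov loop left free. The positivity of the character expansion allows the complex quark determinant to be bounded from above and from below, and the two bounds agree at the order needed for the phase diagram.

At fixed $\mu$ the result does not depend on the cell volume, and it depends on the gauge potential only through the value of $\phi$ at its minimum. The three phases of~\cite{MRS,BL} are recovered. The chiral line below $T_d$ is vertical, and the chiral crossover and end point of~\cite{BL} are effects of the two-angle ansatz.

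At $\mu\sim\sqrt{N_c}$ the Fermi surface acts on the eigenvalues as a quadratic potential with a cusp at $\theta=\pi$. This potential opens a gap for any $h>0$ and removes the GWW transition, whatever the gauge interaction. For the interaction (\ref{W}) with $0<K<K_*$, the bending of the deconfinement line anticipated in~\cite{MP} has been proved, and its end point has been obtained in closed form.

These statements concern the mean-field model (\ref{V}), not QCD itself. The condensate has been taken homogeneous, and pairing and baryon interactions are not included. The parameters $v$, $J$ and $K$ have been taken independent of $\mu$, and they would have to be fitted to large-$N_c$ lattice data before $\mu_c$ and $T_c$ could be quoted in physical units. In the dense regime $\mu$ is far above the NJL cutoff, but only the free-quark determinant survives in (\ref{resB}), where neither $g$ nor $\Lambda$ appears. Finally, the bounds (\ref{sandwich}) remain valid when $N_f$ is proportional to $N_c$, but they need not coincide at $\mu\neq0$ in that case. Extending the complex saddle points of~\cite{HHM,Vol} to a continuous quark spectrum would be a natural way to treat it.

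\end{document}
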